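\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Torus}{\mathbb T}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Mat}{\mathbb M}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Cont}{\mathrm C}
\newcommand*{\K}{\mathrm K}
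\newcommand*{\SU}{\mathrm{SU}}
\newcommand*{\Id}{\mathrm{Id}}
\newcommand*{\ima}{\mathrm i}
\newcommand*{\U}{\mathcal U}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title[Vanishing cohomology for twisted actions]{Vanishing cohomology for twisted actions\\on unital $\Cst$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Any twisted group action on a \(\Cst\)-algebra can be untwisted after tensoring with the compact operators.  We find all Lie groups, connected or not, whose twisted actions on unital \(\Cst\)-algebras can always be untwisted without this stabilisation.  They are the countable free groups and the semidirect products \(N\rtimes\Z\) and \(N\rtimes\R\) for a contracting action on a nilpotent Lie group~\(N\).  In particular, a connected Lie group of dimension at least two has this property if and only if it admits a left invariant metric of negative curvature.  This solves the \(\Cst\)-algebraic counterpart of Popa's vanishing cohomology problem for Lie groups.

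  For discrete groups, we also determine when the compact operators may be replaced by a matrix algebra, a UHF algebra, the Jiang--Su algebra or~\(\mathcal O_\infty\).
\end{abstract}
\subjclass[2020]{46L55, 22D05, 20F67}
\keywords{Twisted action, exterior equivalence, vanishing cohomology, contraction group, hyperbolic group, group acting on a tree}
\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

A \emph{twisted action} of a group~\(G\) on an operator algebra~\(A\) consists of automorphisms~\(\alpha_g\) and a cocycle of unitaries \(\omega(g,h)\) with \(\alpha_g\alpha_h=\Ad\omega(g,h)\circ\alpha_{gh}\) (see~\cite{Busby-Smith}).  It \emph{untwists} if the cocycle can be removed by perturbing each~\(\alpha_g\) by an inner automorphism.  This is always possible when there is enough room in~\(A\): for properly infinite von Neumann algebras by work of Sutherland~\cite{Sutherland}, and after tensoring a \(\Cst\)-algebra with the compact operators by work of Packer and Raeburn~\cite{Packer-Raeburn}.  Without such room, the answer depends on the group.

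Connes and Jones~\cite{Connes-Jones} found twisted actions of groups with property~(T) on a II\(_1\) factor that do not untwist.  Popa's \emph{vanishing cohomology problem} asks for the class of countable groups all of whose outer twisted actions on II\(_1\) factors untwist.  Popa proved in~\cite{Popa} that it contains the amenable groups and is closed under free products amalgamated over finite subgroups.

In this article, we ask the same question for unital \(\Cst\)-algebras, and we allow~\(G\) to be locally compact.  Let us say that~\(G\) has \emph{vanishing cohomology} if all its twisted actions on separable, unital \(\Cst\)-algebras untwist.  Free groups have this property for trivial reasons.  The group~\(\R\) has it because of a lemma in Connes' proof of the Thom isomorphism~\cite{Connes}: given a flow on a \(\Cst\)-algebra, any projection is fixed by some exterior equivalent flow.  We know of no other examples in the literature.

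The closest earlier results concern particular classes of groups or algebras.  Izumi and Matui~\cite{Izumi-Matui} show that an outer twisted action of~\(\Z^2\) on a unital Kirchberg algebra~\(A\) untwists once its class in \(H^2(\Z^2,\K_1(A))\) vanishes.  Suzuki \cite[Theorem~5.4]{Suzuki} shows that every non-exact group has a twisted action that stays twisted after tensoring with any twisted action on a separable, unital \(\Cst\)-algebra.

These facts might suggest that vanishing cohomology forces a group to have dimension at most one.  This is false.  We show that \(N\rtimes\Z\) and \(N\rtimes\R\) have vanishing cohomology whenever \(\Z\) or~\(\R\) acts on the locally compact group~\(N\) by contractions.  Examples are the connected \(ax+b\)-group, the groups \(\R^d\rtimes\R\) of translations and dilations, and \(\Q_p\rtimes\Z\).  The twist is small near the unit element of~\(N\), and conjugation by the contraction spreads this smallness over all of~\(N\).  The limit that we use is modelled on the stable holonomies of hyperbolic dynamics (see~\cite{Bonatti-GomezMont-Viana}).

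Our main result, Theorem~\ref{the:main}, says that among Lie groups there are no further examples: a Lie group has vanishing cohomology if and only if it is a countable free group or one of these semidirect products.  By a theorem of Heintze~\cite{Heintze}, the connected groups of dimension at least two in this list are those that admit a left invariant metric of negative curvature.  Thus Connes' lemma extends exactly to these groups.

The proof that the list is complete uses three kinds of obstructions.  The first is an Abelian version of the cocycles of Connes and Jones.  Together with the Stallings--Swan Theorem, it shows that the group of components is free, which already settles the discrete case.  The second is the classical obstruction to lifting a group action to a vector bundle (compare~\cite{Hattori-Yoshida}).  These two obstructions rule out compact subgroups.  The third comes from cocycles with values in bounded functions on~\(G\).  Following an idea of Gersten~\cite{Gersten}, we use it to show that~\(G\) is Gromov hyperbolic unless it is discrete.  Then the structure theory of Caprace, Cornulier, Monod and Tessera~\cite{CCMT} finishes the argument.

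Finally, we return to discrete groups and ask how much stabilisation they need.  Tensoring with~\(\Mat_n\) untwists all twisted actions of~\(G\) if and only if~\(G\) acts on a tree with finite stabilisers whose orders divide~\(n\).  There is a similar criterion for UHF algebras, whereas the Jiang--Su algebra and~\(\mathcal O_\infty\) work only for free groups.

We do not solve Popa's original problem for II\(_1\) factors.  Nor do we classify the groups with vanishing cohomology that are not Lie groups.

\section{Twisted actions and linearisations}
\label{sec:twisted}

We first translate the untwisting problem into a problem about projections and ordinary actions.  Locally compact groups are assumed second countable.  Thus a Lie group has countably many components; it may have dimension~\(0\).  We write~\(G^\circ\) for the identity component of~\(G\) and \(\U(A)\) for the unitary group of~\(A\).  We often use that a Borel homomorphism between Polish groups is continuous.

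\begin{definition}[\cite{Busby-Smith,Packer-Raeburn}]
  \label{def:twisted}
  Let~\(A\) be a separable, unital \(\Cst\)-algebra.  A \emph{twisted action} of a locally compact group~\(G\) on~\(A\) is a pair of Borel maps \(\alpha\colon G\to\Aut(A)\) and \(\omega\colon G\times G\to\U(A)\) with \(\alpha_1=\Id\), \(\omega(g,1)=\omega(1,g)=1\), and
  \[
  \alpha_g\alpha_h=\Ad\omega(g,h)\circ\alpha_{gh},\qquad
  \alpha_g\bigl(\omega(h,k)\bigr)\omega(g,hk)=\omega(g,h)\omega(gh,k).
  \]
  It \emph{untwists} if there is a Borel map \(w\colon G\to\U(A)\) with
  \begin{equation}
    \label{eq:untwist}
    w_g\alpha_g(w_h)\omega(g,h)=w_{gh}\qquad\text{for all \(g,h\in G\).}
  \end{equation}
\end{definition}

Equation~\eqref{eq:untwist} says that~\(w\) is an exterior equivalence to the ordinary action \(\Ad w_g\circ\alpha_g\).  We say that~\(G\) has \emph{vanishing cohomology} if all its twisted actions on separable, unital \(\Cst\)-algebras untwist.

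\begin{definition}
  \label{def:linearisation}
  Let~\(\beta\) be a continuous action of~\(G\) on a \(\Cst\)-algebra~\(B\).  A \emph{linearisation} of a projection \(p\in B\) is a norm continuous map \(z\colon G\to B\) with
  \[
  z_gz_g^*=p,\qquad z_g^*z_g=\beta_g(p),\qquad z_{gh}=z_g\beta_g(z_h)
  \qquad\text{for all \(g,h\in G\).}
  \]
\end{definition}

This is a \(G\)-equivariant structure on the Hilbert module~\(pB\).  It can only exist if \(\beta_g(p)\sim p\) for all~\(g\), where~\(\sim\) denotes Murray--von Neumann equivalence.  If \(x^*x=p\), then \(xz_g\beta_g(x)^*\) is a linearisation of~\(xx^*\).  So we may always replace~\(p\) by an equivalent projection.

\begin{proposition}
  \label{pro:translate}
  A locally compact group~\(G\) has vanishing cohomology if and only if, for each continuous action~\(\beta\) of~\(G\) on a separable \(\Cst\)-algebra~\(B\), each projection \(p\in B\) with \(\beta_g(p)\sim p\) for all \(g\in G\) has a linearisation.
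\end{proposition}

\begin{proof}
  Let~\(G\) have vanishing cohomology and let~\(p\) be such a projection.  The pairs \((y,g)\in B\times G\) with \(yy^*=p\) and \(y^*y=\beta_g(p)\) form a Polish group~\(E\) with the product \((y,g)(y',h)\defeq(y\beta_g(y'),gh)\).  The projection \(E\to G\) is surjective.  It has continuous local sections because close projections are canonically equivalent.  So it has a Borel section \(g\mapsto(y_g,g)\) with \(y_1=p\).  Then
  \[
  \alpha_g(x)\defeq y_g\beta_g(x)y_g^*,\qquad
  \omega(g,h)\defeq y_g\beta_g(y_h)y_{gh}^*
  \]
  is a twisted action on~\(pBp\).  If~\(w\) satisfies~\eqref{eq:untwist}, then \(g\mapsto(w_gy_g,g)\) is a Borel homomorphism to~\(E\).  Hence it is continuous, and \(z_g\defeq w_gy_g\) is a linearisation.

  Conversely, let \((\alpha,\omega)\) be a twisted action on~\(A\) and let \(B\defeq A\otimes\Comp(L^2G)\).  By \cite[Theorem~3.4]{Packer-Raeburn}, there is a strictly Borel family of unitary multipliers~\(v_g\) of~\(B\) such that \(\beta_g\defeq\Ad v_g\circ(\alpha_g\otimes\Id)\) is a continuous action and
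  \[
  v_g\cdot(\alpha_g\otimes\Id)(v_h)\cdot(\omega(g,h)\otimes1)=v_{gh}.
  \]
  Let \(p\defeq1\otimes e\) for a rank-one projection~\(e\).  Then \(\beta_g(p)=v_gpv_g^*\sim p\).  If~\(z\) is a linearisation of~\(p\), then \(w_g\defeq z_gv_g\) is a Borel family of unitaries in \(pBp\cong A\), and
  \[
  w_g\alpha_g(w_h)\omega(g,h)=z_g\beta_g(z_h)v_{gh}=w_{gh}.\qedhere
  \]
\end{proof}

\begin{example}
  \label{exa:free}
  Countable free groups have vanishing cohomology because any surjection onto a free group splits; this applies to \(E\to G\) in the proof above.
\end{example}

\section{Groups with a contraction}
\label{sec:contraction}

An automorphism~\(\theta\) of a locally compact group~\(N\) is a \emph{contraction} if \(\theta^k(n)\to1\) as \(k\to\infty\) for all \(n\in N\).  We need the following results of Siebert~\cite{Siebert}.  The convergence is uniform on compact subsets.  There is a \(\theta\)-invariant decomposition \(N=N^\circ\times N'\), where~\(N'\) is totally disconnected and~\(N^\circ\) is a simply connected nilpotent Lie group.  On the Lie algebra of~\(N^\circ\), the derivative of~\(\theta\) has spectral radius less than~\(1\).

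Let~\(\Lambda\) be \(\Z\) or~\(\R\).  We call a continuous action \((\theta_t)_{t\in\Lambda}\) on~\(N\) \emph{contracting} if \(\theta\defeq\theta_1\) is a contraction.  In this section, \(G=N\rtimes\Lambda\) for such an action.  We write~\(a_t\) for \(t\in\Lambda\) viewed as an element of~\(G\), and \(a\defeq a_1\).  Thus \(a_tna_t^{-1}=\theta_t(n)\).  We fix a continuous action~\(\beta\) of~\(G\) on a \(\Cst\)-algebra~\(B\).

\subsection{Tame elements}

\begin{definition}
  An element \(x\in B\) is \emph{tame} if
  \[
  \sum_{k=0}^\infty\,\sup_{n\in C}\,\norm{\beta_{\theta^k(n)}(x)-x}<\infty
  \qquad\text{for all compact \(C\subseteq N\).}
  \]
\end{definition}

\begin{lemma}
  \label{lem:tame}
  The tame elements form a dense, \(\beta_a\)-invariant \(^*\)-subalgebra of~\(B\) that is closed under holomorphic functional calculus.  If~\(N\) is a Lie group, then it contains all elements that are smooth for the action of~\(N\).
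\end{lemma}

\begin{proof}
  The tame elements clearly form a \(^*\)-subalgebra.  It is \(\beta_a\)-invariant because \(\beta_{\theta(m)}\beta_a=\beta_a\beta_m\).  It is closed under holomorphic functional calculus because
  \[
  \norm{\beta_m((\lambda-x)^{-1})-(\lambda-x)^{-1}}
  \le\norm{(\lambda-x)^{-1}}^2\,\norm{\beta_m(x)-x}.
  \]
  Let~\(x\) be smooth for~\(N^\circ\) and fixed by a compact open subgroup \(O\subseteq N'\).  Such elements are dense in~\(B\).  For large~\(k\), the \(N'\)-components of \(\theta^k(C)\) lie in~\(O\).  The \(N^\circ\)-components tend to~\(1\) exponentially fast.  Hence~\(x\) is tame.  If~\(N\) is a Lie group, then~\(N'\) is discrete and therefore trivial.
\end{proof}

The next lemma linearises a projection over~\(\Lambda\), with some control in the direction of~\(N\).  For \(\Lambda=\R\), the construction is that of Connes~\cite{Connes}.

\begin{lemma}
  \label{lem:along_Lambda}
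  Let \(p_0\in B\) be a projection with \(\beta_a(p_0)\sim p_0\).  There are a projection \(p\sim p_0\) and a linearisation \((y_t)_{t\in\Lambda}\) of~\(p\) for the action of~\(\Lambda\) such that~\(y_1\) is tame.
\end{lemma}

\begin{proof}
  Let \(\Lambda=\Z\).  By Lemma~\ref{lem:tame}, there is a tame projection \(p\sim p_0\), and \(q\defeq\beta_a(p)\) is tame as well.  Choose a partial isometry with range projection~\(p\) and source projection~\(q\), and a tame element \(x\in pBq\) very close to it.  Then \(y_1\defeq x(x^*x+1-q)^{-1/2}\) is tame and satisfies \(y_1y_1^*=p\) and \(y_1^*y_1=q\).  It generates a linearisation over~\(\Z\).

  Let \(\Lambda=\R\).  Since~\(\R\) acts trivially on the totally disconnected group \(N/N^\circ\), this group is trivial.  So~\(G\) is a Lie group, and we may choose \(p\sim p_0\) smooth for~\(G\).  Let~\(\delta\) be the generator of the flow~\(\beta_{a_t}\).  The element \(h\defeq p\delta(p)-\delta(p)p\) is smooth and satisfies \(h^*=-h\) and \(\delta(p)+[h,p]=0\).  Let~\(u_t\) solve the differential equation
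  \[
  u_t'=u_t\beta_{a_t}(h),\qquad u_0=1
  \]
  in the unitalisation of~\(B\).  Then~\(u_t\) is unitary, \(u_{s+t}=u_s\beta_{a_s}(u_t)\), and \(u_t\beta_{a_t}(p)u_t^*\) has derivative~\(0\).  Hence \(y_t\defeq pu_t\) is a linearisation over~\(\R\).  For \(m\in N\), differentiating \(\beta_m(u_t)u_t^*\) gives
  \[
  \norm{\beta_m(u_1)-u_1}
  \le\int_0^1\norm{\beta_{\theta_{-t}(m)}(h)-h}\,\mathrm dt.
  \]
  Since~\(h\) is tame and \(\bigcup_{t\in[0,1]}\theta_{-t}(C)\) is compact for compact~\(C\), it follows that~\(y_1\) is tame.
\end{proof}

\subsection{The vanishing theorem}

\begin{theorem}
  \label{the:contraction}
  Let \(G=N\rtimes\Lambda\) for a contracting action of \(\Lambda=\Z\) or \(\Lambda=\R\) on a locally compact group~\(N\), and let~\(\beta\) be a continuous action of~\(G\) on a \(\Cst\)-algebra~\(B\).  Any projection \(p\in B\) with \(\beta_a(p)\sim p\) has a linearisation.  Hence~\(G\) has vanishing cohomology.
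\end{theorem}

\begin{proof}
  We may assume that \(p\) and~\((y_t)\) are as in Lemma~\ref{lem:along_Lambda}.  Represent~\(B\) faithfully on a Hilbert space~\(\Hils\) so that \(\beta_g=\Ad U_g\) for a unitary representation~\(U\) of~\(G\).  We must find a unitary representation~\(W\) of~\(G\) on~\(p\Hils\) such that \(z_g\defeq W_gU_g^*\) lies in~\(B\) and is norm continuous in~\(g\).  The operators \(T_t\defeq y_tU_{a_t}\) form such a representation of~\(\Lambda\).  For \(n\in N\) and integers \(k\ge0\), let
  \[
  X_k(n)\defeq T_k^*U_{\theta^k(n)}T_k
  =\beta_{a_k}^{-1}\bigl(y_k^*\beta_{\theta^k(n)}(y_k)\bigr)U_n.
  \]
  Thus \(X_k(n)U_n^*\) lies in~\(B\) and is norm continuous in~\(n\).

  Let \(m\in N\) and \(t\in\Lambda\).  Since \(\beta_{a_t}^{-1}(y_t^*y_t)=p\) and
  \[
  T_t^*U_{\theta_t(m)}T_t=\beta_{a_t}^{-1}\bigl(y_t^*\beta_{\theta_t(m)}(y_t)\bigr)U_m,
  \]
  we get
  \begin{equation}
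    \label{eq:step}
    \norm{T_t^*U_{\theta_t(m)}T_t-pU_m}\le\norm{\beta_{\theta_t(m)}(y_t)-y_t}.
  \end{equation}
  We put \(m=\theta^k(n)\) and multiply by~\(T_k^*\) on the left and by~\(T_k\) on the right.  Since \(T_k^*p=T_k^*\) and \(T_tT_k=T_kT_t\), this yields
  \begin{equation}
    \label{eq:key}
    \norm{T_t^*X_k(\theta_t(n))T_t-X_k(n)}
    \le\norm{\beta_{\theta^k(\theta_t(n))}(y_t)-y_t}.
  \end{equation}
  For \(t=1\), the left hand side is \(\norm{X_{k+1}(n)-X_k(n)}\).  Since~\(y_1\) is tame, the limit
  \[
  W_n\defeq\lim_{k\to\infty}X_k(n)
  \]
  exists in norm, uniformly for~\(n\) in compact subsets.  So \(W_nU_n^*\) lies in~\(B\) and is norm continuous in~\(n\).  Clearly, \(W_1=p\) and \(W_n^*=W_{n^{-1}}\).  For \(n,n'\in N\), we have \(X_k(n)X_k(n')=T_k^*U_{\theta^k(n)}pU_{\theta^k(n')}T_k\) and hence
  \[
  \norm{X_k(n)X_k(n')-X_k(nn')}\le\norm{\beta_{\theta^k(n')}(p)-p}\to0.
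  \]
  Thus~\(W\) is a unitary representation of~\(N\) on~\(p\Hils\).  For any fixed \(t\in\Lambda\), the right hand side in~\eqref{eq:key} tends to~\(0\).  So \(T_tW_nT_t^*=W_{\theta_t(n)}\), and \(W_{na_t}\defeq W_nT_t\) is the required representation of~\(G\).  The last assertion follows from Proposition~\ref{pro:translate}.
\end{proof}

\begin{remark}
  \label{rem:subgroups}
  The group~\(\R^2\) does not have vanishing cohomology because it has non-trivial scalar \(2\)-cocycles.  It is open in \(\R^2\rtimes\Z\), where~\(\Z\) acts by powers of~\(1/2\).  So vanishing cohomology does not pass to open subgroups.  Popa asks in \cite[Remarks~1.6]{Popa} whether his class of discrete groups is closed under subgroups.
\end{remark}

\section{Obstructions}
\label{sec:obstructions}

We now test a group with vanishing cohomology against several families of twisted actions.  All of them live on commutative or homogeneous \(\Cst\)-algebras.

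\subsection{Discrete coefficients}
\label{sec:discrete_coefficients}

Let~\(M\) be a countable free Abelian group and let
\[
1\to M\to E\to G\to1
\]
be an extension of locally compact groups with~\(M\) discrete.  Choose a Borel section \(\sigma\colon G\to E\) with \(\sigma(1)=1\).  The conjugation action of~\(G\) on~\(M\) and the cocycle
\begin{equation}
  \label{eq:extension_cocycle}
  \omega(g,h)\defeq\sigma(g)\sigma(h)\sigma(gh)^{-1}\in M
\end{equation}
form a twisted action of~\(G\) on \(\Cst(M)\).

\begin{lemma}
  \label{lem:split}
  If~\(G\) has vanishing cohomology, then any such extension splits by a continuous homomorphism.
\end{lemma}

\begin{proof}
  The spectrum of \(\Cst(M)\) is a product of circles.  Hence each unitary in \(\Cst(M)\) is homotopic to a unique element of~\(M\).  This defines a continuous, \(G\)-equivariant retraction \(\kappa\colon\U(\Cst(M))\to M\) of groups.  If~\(w\) satisfies~\eqref{eq:untwist}, then \(g\mapsto\kappa(w_g)\sigma(g)\) is a Borel homomorphism that splits the extension.
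\end{proof}

\begin{example}
  \label{exa:relation_module}
  Write a countable group~\(\Gamma\) as~\(F/R\), with~\(F\) free on a countable set~\(Y\).  Then \(E\defeq F/[R,R]\) is an extension of~\(\Gamma\) by the free Abelian group \(M\defeq R/[R,R]\).  Write~\(\bar x\) for the image of~\(x\) in~\(\Gamma\).  Let~\(P\) be the free \(\Z\Gamma\)-module with basis \((e_y)_{y\in Y}\) and define a module map \(\partial\colon P\to\Z\Gamma\) by \(\partial e_y\defeq\bar y-1\).  There is a unique map \(\Phi\colon F\to P\) with \(\Phi(y)=e_y\) that is a \emph{derivation}, that is,
  \[
  \Phi(xx')=\Phi(x)+\bar x\Phi(x').
  \]
  It factors through~\(E\) and satisfies \(\partial\Phi(x)=\bar x-1\).  Its restriction to~\(M\) is a module map to the kernel of~\(\partial\).
\end{example}

\begin{proposition}
  \label{pro:components}
  Let~\(G\) be a Lie group with vanishing cohomology.  Then \(\Gamma\defeq G/G^\circ\) is free and \(\pi_1(G^\circ)\) is finite.
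\end{proposition}

\begin{proof}
  Pull back the extension in Example~\ref{exa:relation_module} to~\(G\).  Lemma~\ref{lem:split} gives a continuous homomorphism \(G\to E\) that lifts the projection to~\(\Gamma\).  It vanishes on~\(G^\circ\) and so gives a splitting \(\tau\colon\Gamma\to E\).  The derivation \(\Phi\circ\tau\) defines a module map \(g-1\mapsto\Phi(\tau(g))\) from the augmentation ideal of~\(\Z\Gamma\) to~\(P\), which is a section for~\(\partial\).  So the augmentation ideal is projective, that is, \(\Gamma\) has cohomological dimension at most one.  Such groups are free by the Stallings--Swan Theorem~\cite{Stallings,Swan}.

  It follows that \(G\cong G^\circ\rtimes\Gamma\).  Let~\(G'\) be the quotient of the universal cover of~\(G^\circ\) by the torsion subgroup of \(\pi_1(G^\circ)\).  The action of~\(\Gamma\) lifts to~\(G'\), and \(G'\rtimes\Gamma\) is an extension of~\(G\) by a free Abelian group.  It splits by Lemma~\ref{lem:split}.  Since~\(G'\) is connected, \(G'=G^\circ\).  So the finitely generated Abelian group \(\pi_1(G^\circ)\) is finite.
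\end{proof}

\subsection{Compact subgroups}

\begin{proposition}
  \label{pro:no_compact}
  A Lie group~\(G\) with vanishing cohomology has no non-trivial compact subgroup.
\end{proposition}

\begin{proof}
  Assume the contrary.  Since \(G/G^\circ\) is free, all compact subgroups lie in~\(G^\circ\).  A maximal compact subgroup of~\(G^\circ\) is connected and has finite fundamental group by Proposition~\ref{pro:components}.  So it is semisimple, and there is a homomorphism \(j\colon\SU(2)\to G\) with injective derivative.

  Let~\(\mathfrak s\) be the quotient of the Lie algebra of~\(G\) by its radical and let \(L\defeq\Aut(\mathfrak s)\).  The adjoint representation gives a homomorphism \(G\to L\).  Its composite~\(\bar\jmath\) with~\(j\) is non-trivial because \(\mathfrak{su}(2)\) embeds into~\(\mathfrak s\).  The group~\(L\) has finitely many components.  Let \(K\subseteq L\) be a maximal compact subgroup that contains the image of~\(\bar\jmath\).  The Iwasawa decomposition provides a closed, connected subgroup \(S\subseteq L\) for which \(K\to X\defeq L/S\) is a homeomorphism.

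  Choose a faithful representation \(\rho\colon K\to\U(\Mat_m)\) and view it as a function on~\(X\).  For each \(l\in L\), the function \(x\mapsto\rho(lx)\) is homotopic to~\(\rho\).  This holds for \(l\in S\) because~\(S\) is connected, and for \(l\in K\) because \(\U(\Mat_m)\) is connected.  Let~\(\mathcal V\) be the vector bundle over \(X\times\Torus\) with clutching function~\(\rho\), and let~\(G\) act on the first factor through~\(L\).  Then \(g^*\mathcal V\cong\mathcal V\) for all \(g\in G\).  We apply Proposition~\ref{pro:translate} to a projection in \(\Cont(X\times\Torus,\Mat_r)\) with range~\(\mathcal V\) and conclude that the action of~\(G\) lifts to~\(\mathcal V\).

  Now pull~\(\mathcal V\) back to \(\SU(2)\times\Torus\) along \(\bar\jmath\times\Id\).  The resulting bundle is equivariant for the translation action of \(\SU(2)\).  So it is pulled back from~\(\Torus\) and hence trivial.  Therefore, its clutching function \(\rho\circ\bar\jmath\) has class~\(0\) in \(\K^1(\SU(2))\cong\Z\).  But this class is the Dynkin index of the representation \(\rho\circ\bar\jmath\), which is non-zero for any non-trivial representation.  This is a contradiction.
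\end{proof}

\subsection{Real coefficients}

The remaining obstructions are invisible to \(\K\)-theory.  Let~\(G\) act on functions on~\(G\) by \((gf)(x)\defeq f(g^{-1}x)\).  Let \(\Cont_{\mathrm{ub}}(G)\) be the space of bounded functions \(f\colon G\to\R\) for which \(g\mapsto gf\) is continuous in the supremum norm.

\begin{lemma}
  \label{lem:real}
  Let~\(G\) be a locally compact group with vanishing cohomology.  For any continuous, normalised \(2\)-cocycle \(c\colon G\times G\to\Cont_{\mathrm{ub}}(G)\), there is a continuous map \(b\colon G\to\Cont_{\mathrm{ub}}(G)\) with
  \[
  c(g,h)=b(g)+gb(h)-b(gh).
  \]
  Equivalently, the extension of~\(G\) defined by~\(c\) splits continuously.
\end{lemma}

\begin{proof}
  The values of~\(c\) and their translates generate a separable, unital \(\Cst\)-algebra \(\Cont(X)\), on which~\(G\) acts continuously.  Let~\(\alpha\) be the induced action on \(\Cont([0,1]\times X)\) and let \(\omega(g,h)(t,x)\defeq\exp(\ima t\,c(g,h)(x))\).  Choose~\(w\) as in~\eqref{eq:untwist}.  Since \(\omega=1\) for \(t=0\), we may divide~\(w_g(t,x)\) by~\(w_g(0,x)\) and assume \(w_g(0,x)=1\).  Then \(w_g=\exp(-\ima b_g)\) for a unique continuous real function~\(b_g\) that vanishes for \(t=0\), and \(g\mapsto b_g\) is Borel.  The continuous function \(tc(g,h)-b_g-gb_h+b_{gh}\) takes values in~\(2\pi\Z\) and vanishes for \(t=0\).  So it is~\(0\).  Let \(b(g)\defeq b_g(1,\cdot)\).  Then \(g\mapsto(-b(g),g)\) is a Borel homomorphism to the Polish group extension of~\(G\) by \(\Cont(X,\R)\) defined by~\(c\).  Hence~\(b\) is continuous.
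\end{proof}

We shall get cocycles from unbounded functions.  Suppose that \(gf-f\) is bounded for all~\(g\) in an open subgroup of~\(G\) and that \(\norm{gf-f}\to0\) for \(g\to1\).  Then the cocycle identity shows that \(g\mapsto gf-f\) is a continuous \(1\)-cocycle on this subgroup with values in \(\Cont_{\mathrm{ub}}(G)\).

\begin{proposition}
  \label{pro:compactly_generated}
  A Lie group with vanishing cohomology is discrete or compactly generated.
\end{proposition}

\begin{proof}
  Otherwise, Propositions \ref{pro:components} and~\ref{pro:no_compact} show that \(G=N\rtimes\Gamma\), where \(N\defeq G^\circ\) is non-compact and~\(\Gamma\) is free on infinitely many generators \(s_1,s_2,\dotsc\).  Let~\(\abs{n}\) be the distance from~\(n\) to~\(1\) in a right invariant Riemannian metric on~\(N\).  There are constants~\(L_i\) with \(\abs{s_i^{-1}ns_i}\le L_i\abs{n}\) for all \(n\in N\).  Define \(f(n\gamma)\defeq\abs{n}\) for \(n\in N\), \(\gamma\in\Gamma\).  Then \(b_0(n)\defeq nf-f\) is a continuous \(1\)-cocycle on~\(N\) with values in \(V\defeq\Cont_{\mathrm{ub}}(G)\), and \(\norm{b_0(n)}=\abs{n}\).

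  Put \(\lambda_i\defeq i(1+L_i)\).  Let~\(s_i\) act on \(V\rtimes N\) by the automorphism
  \[
  (v,n)\mapsto\bigl(s_iv+\lambda_ib_0(s_ins_i^{-1}),\,s_ins_i^{-1}\bigr).
  \]
  The group \((V\rtimes N)\rtimes\Gamma\) is an extension of~\(G\) by the \(G\)-module~\(V\) with a continuous section.  By Lemma~\ref{lem:real}, it splits continuously.  The splitting maps \(n\in N\) to \((b(n),n)\) for a continuous \(1\)-cocycle~\(b\), and it maps~\(s_i\) to~\(v_is_i\) for some \(v_i\in V\).  Since it is a homomorphism,
  \[
  b(n)=s_ib(s_i^{-1}ns_i)+\lambda_ib_0(n)+v_i-nv_i
  \qquad\text{for all \(n\in N\).}
  \]
  The cocycle identity gives a constant~\(C\) with \(\norm{b(n)}\le C(1+\abs{n})\).  Hence
  \[
  \lambda_i\abs{n}\le C(1+L_i)\abs{n}+2C+2\norm{v_i}.
  \]
  Letting \(\abs{n}\to\infty\), we get \(i\le C\) for all~\(i\), which is absurd.
\end{proof}

Let~\(S\) be a compact, symmetric neighbourhood of~\(1\) that generates~\(G\).  The Cayley graph has vertex set~\(G\) and an edge of length one between \(x\) and~\(y\) if \(xy^{-1}\in S\).  Its metric~\(d\) is right invariant.  The group~\(G\) is called \emph{hyperbolic} if this geodesic space is Gromov hyperbolic.

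\begin{proposition}
  \label{pro:hyperbolic}
  A compactly generated, locally compact group with vanishing cohomology is hyperbolic.
\end{proposition}

\begin{proof}
  For functions \(f_1,f_2\colon G\to\R\) and a closed edge path \(\gamma=(x_i)_{i\in\Z/\ell}\) of length~\(\ell\), let
  \[
  I_\gamma(f_1,f_2)\defeq\sum_{i\in\Z/\ell}f_1(x_i)\bigl(f_2(x_{i+1})-f_2(x_i)\bigr).
  \]
  First we claim that for any two Borel functions \(f_1,f_2\) that are \(1\)-Lipschitz for~\(d\), there is a constant~\(C\) with
  \begin{equation}
    \label{eq:isoperimetric}
    \abs{I_\gamma(f_1,f_2)}\le C\ell\qquad\text{for all~\(\gamma\).}
  \end{equation}
  Let~\(\varphi\) be a continuous probability density supported in~\(S\) and let \(\tilde f_j(x)\defeq\int\varphi(s)f_j(s^{-1}x)\,\mathrm ds\).  Then \(\abs{\tilde f_j-f_j}\le1\).  Summation by parts shows that \(I_\gamma(f_1,f_2)\) and \(I_\gamma(\tilde f_1,\tilde f_2)\) differ by at most~\(4\ell\).  Furthermore,
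  \[
  (g\tilde f_j-\tilde f_j)(x)=\int(g\varphi-\varphi)(s)\bigl(f_j(s^{-1}x)-f_j(x)\bigr)\,\mathrm ds
  \]
  is bounded by \((d(g,1)+1)\norm{g\varphi-\varphi}_1\).  So \(b_j(g)\defeq g\tilde f_j-\tilde f_j\) is a continuous \(1\)-cocycle with values in \(\Cont_{\mathrm{ub}}(G)\).  Lemma~\ref{lem:real} writes the cup product \(c(g,h)\defeq b_1(g)\cdot gb_2(h)\) as the coboundary of a continuous map~\(b\).  Let
  \[
  \Psi(x,y)\defeq b(xy^{-1})(x),\qquad
  \Theta(x,y)\defeq\tilde f_1(x)\bigl(\tilde f_2(y)-\tilde f_2(x)\bigr).
  \]
  Evaluating \(c(xy^{-1},yz^{-1})\) at~\(x\) gives
  \[
  \Psi(x,y)+\Psi(y,z)-\Psi(x,z)
  =\bigl(\tilde f_1(y)-\tilde f_1(x)\bigr)\bigl(\tilde f_2(z)-\tilde f_2(y)\bigr).
  \]
  The same equation holds for~\(\Theta\).  So \(\Psi\) and~\(\Theta\) have the same sum along any closed path.  Thus \(\abs{I_\gamma(\tilde f_1,\tilde f_2)}\le\ell\sup_{s\in S}\norm{b(s)}\), which proves~\eqref{eq:isoperimetric}.

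  Now assume that~\(G\) is not hyperbolic.  We use a theorem of Gromov, proved in~\cite{Frigerio-Sisto}: there is \(\varepsilon>0\) such that a geodesic space is hyperbolic if all geodesic triangles of sufficiently large perimeter~\(\ell\) are \(\varepsilon\ell\)-thin.  So there are arbitrarily large triangles in the Cayley graph that have a point on one side at distance more than~\(\varepsilon\ell\) from the other two sides.  After bounded changes at the corners, they give closed edge paths \(\gamma_j=(x^j_i)\) of length~\(\ell_j\) and integers \(r_j\le\ell_j/2\) with the following properties:
  \begin{itemize}
  \item \(r_j^2/\ell_j\to\infty\);
  \item the vertices~\(x_i^j\) with \(\abs{i}\le r_j\) form a geodesic;
  \item \(d(x_i^j,x_0^j)\ge r_j\) for all other~\(i\).
  \end{itemize}
  After right translations, we may assume that the closed balls of radius~\(3\ell_j\) around~\(x_0^j\) are disjoint.  The Borel functions
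  \begin{align*}
    f_1(x)&\defeq\sup_j\max\{0,\,r_j-d(x,x^j_0)\},\\
    f_2(x)&\defeq\sup_j\max\{0,\,2r_j-d(x,x^j_{r_j})\}
  \end{align*}
  are \(1\)-Lipschitz.  For \(\abs{i}\le r_j\), we have \(f_1(x_i^j)=r_j-\abs{i}\) and \(f_2(x_i^j)=r_j+i\).  At the other vertices of~\(\gamma_j\), the function~\(f_1\) vanishes.  Hence \(I_{\gamma_j}(f_1,f_2)=r_j^2\), contradicting~\eqref{eq:isoperimetric}.
\end{proof}

\section{The Lie group case}
\label{sec:Lie}

We combine the two previous sections with the following structure theorem.  An automorphism~\(\theta\) of a locally compact group~\(N\) is \emph{compacting} if there is a compact subset \(\Omega\subseteq N\) such that, for each \(n\in N\), we have \(\theta^k(n)\in\Omega\) for all large~\(k\).

\begin{theorem}[{\cite[Theorem~A and Section~5]{CCMT}}]
  \label{the:CCMT}
  A hyperbolic, locally compact group~\(G\) satisfies one of the following:
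  \begin{enumerate}
  \item modulo a compact normal subgroup, \(G\) is trivial or isomorphic to one of the groups \(\Z\), \(\R\), \(\Z\rtimes\{\pm1\}\), \(\R\rtimes\{\pm1\}\);
  \item modulo a compact normal subgroup, \(G\) is totally disconnected or a virtually connected, adjoint simple Lie group of rank one;
  \item \(G\cong N\rtimes\Z\) or \(G\cong N\rtimes\R\), where~\(1\) acts on~\(N\) by a compacting automorphism.
  \end{enumerate}
\end{theorem}

\begin{lemma}
  \label{lem:compacting}
  If~\(N\) has no non-trivial compact subgroup, then any compacting automorphism~\(\theta\) of~\(N\) is a contraction.
\end{lemma}

\begin{proof}
  By Baire's Theorem, there is a non-empty open subset~\(O\) with \(\theta^k(O)\subseteq\Omega\) for all large~\(k\).  Any compact subset~\(C\) is covered by finitely many translates of~\(O\).  So \(\theta^k(C)\subseteq\Omega\cdot\Omega\) for all large~\(k\).  Hence the subgroup of those~\(n\) for which \(\{\theta^{-k}(n):k\ge0\}\) is relatively compact lies in \(\Omega\cdot\Omega\).  So this subgroup is trivial.  It contains all cluster points of any sequence \((\theta^k(n))_{k\ge0}\) because these form a subset of~\(\Omega\) that is invariant under \(\theta\) and~\(\theta^{-1}\).  Thus \(\theta^k(n)\to1\).
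\end{proof}

\begin{theorem}
  \label{the:main}
  A Lie group has vanishing cohomology if and only if it is isomorphic to one of the following:
  \begin{itemize}
  \item a countable, discrete free group;
  \item \(N\rtimes\Z\) or \(N\rtimes\R\) for a contracting action on a connected, simply connected nilpotent Lie group~\(N\), which may be trivial.
  \end{itemize}
\end{theorem}

\begin{proof}
  These groups have vanishing cohomology by Example~\ref{exa:free} and Theorem~\ref{the:contraction}.  Conversely, let~\(G\) be a Lie group with vanishing cohomology.  If~\(G\) is discrete, then it is free by Proposition~\ref{pro:components}.  Otherwise, it is hyperbolic by Propositions \ref{pro:compactly_generated} and~\ref{pro:hyperbolic}, and it has no non-trivial compact subgroup by Proposition~\ref{pro:no_compact}.  We go through the cases in Theorem~\ref{the:CCMT}.  In the first case, \(G\cong\R\).  The second case is impossible: a totally disconnected Lie group is discrete, and an adjoint simple Lie group contains a circle.  In the third case, the action on~\(N\) is contracting by Lemma~\ref{lem:compacting}.  Since~\(N\) is a Lie group, it is connected, simply connected and nilpotent by the results of Siebert recalled in Section~\ref{sec:contraction}.
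\end{proof}

\begin{corollary}
  \label{cor:curvature}
  The following are equivalent for a connected Lie group~\(G\) of dimension at least two:
  \begin{enumerate}
  \item \(G\) has vanishing cohomology;
  \item for each continuous action~\(\beta\) of~\(G\) on a unital \(\Cst\)-algebra~\(B\) and each projection \(p\in B\), there is a norm continuous \(1\)-cocycle \(u\colon G\to\U(B)\) with \(u_g\beta_g(p)u_g^*=p\) for all \(g\in G\);
  \item \(G\) admits a left invariant Riemannian metric of negative sectional curvature.
  \end{enumerate}
\end{corollary}

\begin{proof}
  By Heintze's theorem~\cite{Heintze}, (3) holds if and only if \(G\cong N\rtimes\R\) for a contracting action on a simply connected nilpotent Lie group.  So (1) and~(3) are equivalent by Theorem~\ref{the:main}.  Since~\(G\) is connected, any projection is equivalent to its translates.  If~(3) holds, then Theorem~\ref{the:contraction} gives linearisations of \(p\) and~\(1-p\), and their sum is a cocycle as in~(2).  Finally, assume~(2) and apply it to the unitalisation of a given \(\Cst\)-algebra.  Then~\(pu_g\) is a linearisation of~\(p\), so that (1) holds by Proposition~\ref{pro:translate}.
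\end{proof}

\begin{example}
  Let \(KAN\) be an Iwasawa decomposition of a non-compact simple Lie group with finite centre.  The solvable group~\(AN\) has vanishing cohomology if and only if \(\dim A=1\).  Let~\(\R\) act on~\(\R^2\) by \(t\cdot(x,y)=(\mathrm e^{-t}x,\mathrm e^{-\lambda t}y)\).  Then \(\R^2\rtimes\R\) has vanishing cohomology if and only if \(\lambda>0\).  The universal cover of \(\mathrm{SL}(2,\R)\) does not have vanishing cohomology, although it is contractible and all its scalar \(2\)-cocycles are trivial.
\end{example}

\section{Stabilisation by unital algebras}
\label{sec:stabilisation}

In this section, \(G\) is a countable discrete group and~\(D\) is a separable, unital \(\Cst\)-algebra.  We say that~\(D\) \emph{untwists}~\(G\) if \((\alpha\otimes\Id_D,\omega\otimes1)\) untwists for each twisted action \((\alpha,\omega)\) of~\(G\) on a separable, unital \(\Cst\)-algebra.  Tensor products are minimal.  The Stallings--Swan Theorem is replaced by the Almost Stability Theorem of Dicks and Dunwoody:

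\begin{theorem}[{\cite[Theorem~III.8.5]{Dicks-Dunwoody}}]
  \label{the:almost_stability}
  Let~\(Z\) be a \(G\)-set with finite stabilisers, let~\(L\) be a set, and let \(f\colon Z\to L\) be a function.  Let~\(V\) be the set of functions \(Z\to L\) that differ from~\(f\) at only finitely many points.  If~\(V\) is \(G\)-invariant, then~\(V\) is the vertex set of a \(G\)-tree with finite edge stabilisers.
\end{theorem}

\begin{proposition}
  \label{pro:tree_necessary}
  Assume that~\(D\) untwists~\(G\) and that \([1_D]\neq0\) in \(\K_0(D)\).  Then~\(G\) acts on a tree with finite stabilisers, and~\([1_D]\) is divisible by the order of each finite subgroup of~\(G\).
\end{proposition}

\begin{proof}
  Let \(L\defeq\K_0(D)\).  We use Example~\ref{exa:relation_module} with \(\Gamma=G\) and the twisted action on \(A\defeq\Cst(M)\) with the cocycle~\eqref{eq:extension_cocycle}.  The group \(\K_*(A)\) is the exterior algebra of~\(M\), which is free Abelian.  By the K\"unneth Theorem~\cite{Schochet}, the exterior product \(\K_*(A)\otimes\K_*(D)\to\K_*(A\otimes D)\) is an isomorphism.  We project \(\K_1(A\otimes D)\) to the summand \(M\otimes L\) and apply \(\Phi\otimes\Id\).  This gives a \(G\)-equivariant homomorphism
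  \[
  \kappa\colon\U(A\otimes D)\to P\otimes L
  \]
  with \(\partial\circ\kappa=0\) and \(\kappa(m\otimes1)=\Phi(m)\otimes[1_D]\) for \(m\in M\).  Choose~\(w\) as in~\eqref{eq:untwist} and let
  \[
  \delta(g)\defeq\kappa(w_g)+\Phi(\sigma(g))\otimes[1_D].
  \]
  By \eqref{eq:untwist} and~\eqref{eq:extension_cocycle}, this is a derivation with \(\partial\delta(g)=(g-1)\otimes[1_D]\).

  We view \(P\otimes L\) as the group of finitely supported functions \(G\times Y\to L\).  Let \(f(h,y)\defeq-\delta(h)(h,y)\).  Evaluating \(\delta(h)=\delta(g)+g\delta(g^{-1}h)\) at~\((h,y)\) gives \(gf-f=\delta(g)\).  So \(f+P\otimes L\) is the vertex set of a \(G\)-tree by Theorem~\ref{the:almost_stability}.

  Let~\(H\) be the stabiliser of a vertex \(f+x\).  Then \(\delta(h)+hx-x=0\) for all \(h\in H\).  Applying~\(\partial\), we see that \(1\otimes[1_D]+\partial x\) is an \(H\)-invariant, finitely supported function \(G\to L\).  The sum of its values is \([1_D]\neq0\).  Hence~\(H\) is finite and~\(\abs{H}\) divides~\([1_D]\).  Any finite subgroup of~\(G\) fixes a vertex, since \(G\)-trees have no inversions.  So its order divides~\([1_D]\) as well.
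\end{proof}

The converse combines the construction of Packer and Raeburn for finite groups with a gluing argument like the one in \cite[Proposition~1.5]{Popa}.

\begin{proposition}
  \label{pro:tree_sufficient}
  Let~\(D\) be a matrix algebra or a UHF algebra.  If~\(G\) acts on a tree with finite stabilisers and~\([1_D]\) is divisible by the order of each finite subgroup of~\(G\), then~\(D\) untwists~\(G\).
\end{proposition}

\begin{proof}
  Let \((\alpha,\omega)\) be a twisted action on~\(A\) and let~\(u_g\) be the canonical unitaries in its crossed product.  Let \(\U_g\defeq\U(A\otimes D)\cdot(u_g\otimes1)\).  A \emph{lift} of a subgroup~\(H\) is a homomorphism~\(W\) on~\(H\) with \(W_h\in\U_h\) for all~\(h\).  Solving~\eqref{eq:untwist} amounts to finding a lift of~\(G\).

  Call a lift~\(W\) of a finite subgroup~\(H\) \emph{regular} if there is a projection \(p\in A\otimes D\) with \(\sum_{h\in H}W_hpW_h^*=1\) and \(p\sim1\otimes e\) for a projection \(e\in D\) of trace~\(1/\abs{H}\).  Regular lifts exist: write \(D=\Comp(\ell^2H)\otimes D'\) and let
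  \[
  W_h\defeq\sum_{k\in H}u_{hk}u_k^*\otimes e_{hk,k}\otimes1,\qquad
  p\defeq1\otimes e_{1,1}\otimes1.
  \]

  Conjugation by an element of~\(\U_g\) preserves the equivalence class of~\(1\otimes e\).  This has two consequences.  First, conjugating a regular lift of~\(H\) by an element of~\(\U_g\) gives a regular lift of \(gHg^{-1}\).  Secondly, a regular lift of~\(H\) restricts to a regular lift of any subgroup~\(H_0\); the required projection is \(\sum_rW_rpW_r^*\), where~\(r\) runs through representatives for \(H_0\backslash H\).

  Any two regular lifts \(W\) and~\(W'\) of~\(H\) are conjugate by a unitary in \(A\otimes D\).  Indeed, projections in~\(D\) with equal trace are equivalent, so that there is \(v\in A\otimes D\) with \(v^*v=p\) and \(vv^*=p'\).  Then \(\sum_{h\in H}W'_hvW_h^*\) is a unitary intertwiner.

  By Bass--Serre theory~\cite{Serre}, \(G\) is the fundamental group of a graph of finite groups.  Choose a rooted maximal subtree and regular lifts of all vertex groups.  By induction on the distance from the root, we conjugate these lifts so that they agree on the edge groups of the subtree.  Each remaining edge contributes a generator~\(t\), together with relations that describe conjugation by~\(t\) as an isomorphism \(H\to tHt^{-1}\) between subgroups of two vertex groups.  Conjugating the chosen lift of~\(H\) by \(u_t\otimes1\) gives a regular lift of \(tHt^{-1}\).  A unitary \(z\in A\otimes D\) conjugates it to the chosen one.  Let \(W_t\defeq z(u_t\otimes1)\).  Now all defining relations of~\(G\) hold, and we get a lift of~\(G\).
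\end{proof}

\begin{theorem}
  \label{the:stabilisation}
  Let \(D=D_0\otimes D_1\), where~\(D_0\) is a matrix algebra or a UHF algebra and~\(D_1\) is~\(\C\), the Jiang--Su algebra~\(\mathcal Z\), or~\(\mathcal O_\infty\).  Then~\(D\) untwists a countable group~\(G\) if and only if~\(G\) acts on a tree with finite stabilisers and the order of each finite subgroup of~\(G\) divides the natural or supernatural number of~\(D_0\).  In particular, \(\mathcal Z\) and~\(\mathcal O_\infty\) untwist exactly the free groups.
\end{theorem}

\begin{proof}
  The unital embedding \(D_0\to D\) is an isomorphism on~\(\K_0\).  So the condition is necessary by Proposition~\ref{pro:tree_necessary} and sufficient by Proposition~\ref{pro:tree_sufficient}.  For \(D_0=\C\), it says that~\(G\) acts freely on a tree without inversions, that is, \(G\) is free.
\end{proof}

\begin{corollary}
  Let~\(G\) be finitely generated.  Then~\(\Mat_n\) untwists~\(G\) if and only if~\(G\) is virtually free and~\(n\) is divisible by the order of each finite subgroup of~\(G\).
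\end{corollary}

\begin{proof}
  A finitely generated group acts on a tree with finite stabilisers if and only if it is virtually free (see \cite[Chapter~IV]{Dicks-Dunwoody}).
\end{proof}

For instance, the smallest matrix algebra that untwists \(\mathrm{SL}(2,\Z)\cong\Z/4*_{\Z/2}\Z/6\) is~\(\Mat_{12}\).

\section{Conclusion}
\label{sec:conclusion}

We have determined the Lie groups whose twisted actions on unital \(\Cst\)-algebras always untwist.  There are only two reasons for this to happen: either the group is free, or it is built from a contraction.  The second reason gives connected examples in every dimension, and in dimension at least two these are exactly the negatively curved Lie groups.  For a discrete group, a unital tensor factor with non-zero unit class can only replace the compact operators if the group acts on a tree with finite stabilisers.

Theorem~\ref{the:contraction} and Proposition~\ref{pro:hyperbolic} hold for locally compact groups that need not be Lie groups, but Proposition~\ref{pro:no_compact} does not: the group \(\Q_p\rtimes\Z\) has vanishing cohomology and has non-trivial compact open subgroups.  We leave open which totally disconnected groups have vanishing cohomology.

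\end{document}
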